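\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\En}{\mathcal E}
\newcommand{\Co}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\rt}{\varrho}

\title[Once-reinforced random walk and ends]{Once-reinforced random walk is ballistic on transitive graphs with infinitely many ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on every vertex-transitive graph with infinitely many ends, the once-reinforced random walk is transient and escapes at linear speed, whatever the reinforcement parameter. This covers every Cayley graph of every finitely generated group with infinitely many ends. Such a statement was available on trees, while on transitive graphs with cycles transience was known only for weak reinforcement. The proof applies to any walk that deviates from simple random walk, adaptively, a bounded number of times on each edge. For this class the geometric assumption is exactly right: a transitive graph has infinitely many ends if and only if all such walks on it are transient. The main tool is a maximum principle for the local time.
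\end{abstract}

\maketitle

This paper is about the once-reinforced random walk (ORRW) on graphs with cycles, at arbitrary strength of reinforcement. We show that on a transitive graph with infinitely many ends, no amount of reinforcement makes the walk recurrent, or even brings its speed down to zero. This follows from a theorem about a much larger family of self-interacting walks. For that family we also prove a converse: recurrence is possible precisely when the number of ends is finite.

In the ORRW, which goes back to Davis \cite{Dav}, an edge has weight $1$ until it is first crossed and weight $\delta$ afterwards. The central question is on which transient graphs a large $\delta$ produces recurrence. Beffara and Sidoravicius conjectured that it does on $\Z^d$, $d\ge3$, and that the walk is transient there when $\delta$ is close to $1$; see \cite{Koz}. Elboim and Kozma \cite{EK} proved the second half for $d\ge6$. Bou-Rabee and Peres \cite{BP} proved that for all $\delta\ge1$ the range is at least of the order $n^{d/(d+1)}$ predicted for the recurrent phase. Recurrence on $\Z^d$ remains open, and we do not prove it here.

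On trees the question has a full answer. Durrett, Kesten and Limic \cite{DKL} showed that on regular trees the walk has positive speed however strong the reinforcement, and Collevecchio \cite{Coll} proved transience on supercritical Galton--Watson trees. Kious and Sidoravicius \cite{KS} found trees of polynomial growth with a phase transition. Collevecchio, Kious and Sidoravicius \cite{CKS} then identified the critical parameter of an arbitrary tree as its branching-ruin number. In particular, a tree whose branching number exceeds $1$ has no recurrent phase. Walks excited finitely many times at each vertex of a tree are treated in \cite{Vol,BS,CHK}. These works rely on the fact that the steps made inside a branch of a tree form an autonomous process.

Cycles destroy this property, and much less is known when they are present. Sellke \cite{Sel} proved recurrence on ladders for weak reinforcement. Kious, Schapira and Singh \cite{KSS}, building on work of Vervoort, proved it for strong reinforcement on the product of $\Z$ with a finite graph. The closest result to ours is due to Collevecchio and Tarr\`es \cite{CT}: on a non-amenable graph, the ORRW is transient for weak reinforcement. Their argument compares the walk with simple random walk and needs $\delta$ close to $1$. As far as we know, no transient transitive graph other than a tree had been treated for all $\delta$.

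Our proof does not follow the trajectory. Suppose that some vertex is visited very often, and look at a place where the local time is close to its maximum $t$. There the reinforcement changes the number of jumps along an edge by a quantity of order $1$, while randomness changes it by a quantity of order $\sqrt t$. A local average of the local time is almost harmonic, hence almost constant near its maximum. But a path crosses any finite cut equally often in both directions, up to one. This forces differences of order $\sqrt t$ across the cut, which averaging does not remove. The two facts are incompatible when finite cuts are everywhere.

Several ingredients are borrowed. We use Rubin's construction from \cite{Dav}, the counting argument of Burton and Keane \cite{BK}, and the strong approximation of \cite{KMT}. The balance equation \eqref{balance} is a pathwise form of the martingales in \cite{Sel,KSS}, and we use it in the way the odometer is used in aggregation models \cite{LevP}. Estimates that are uniform over an adversary also appear, in a different form, in \cite{EK}.

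\section{The model}

\subsection{Notation}
Throughout, $\G=(V,E)$ is an infinite connected graph of bounded degree, with a root $\rt$. We write $d$ for the graph distance, $|x|=d(\rt,x)$, and $B(x,r)=\{y:d(x,y)\le r\}$. For $A\subset V$, the set $A^j$ consists of the vertices within distance $j$ of $A$, and $\partial A$ is the set of edges with exactly one endpoint in $A$. The $\ell^2$ norm of $f$ on $A$ is $\|f\|_A$, and $\|f\|=\|f\|_V$. A pair $(x,y)$ of neighbours is an oriented edge with tail $x$.

The number of \emph{ends} of $\G$ is the supremum, over finite $K\subset V$, of the number of infinite components of $\G\setminus K$. The graph is \emph{transitive} if its automorphism group has one orbit on $V$, and \emph{quasi-transitive} if it has finitely many. In both cases the number of ends is $1$, $2$ or $\infty$, and with two ends simple random walk is recurrent; see \cite{Woe}.

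\subsection{Definition of the model}
The ORRW with parameter $\delta\in(0,\infty)$ starts at $\rt$. At each step it chooses one of the edges at its current position, with probability proportional to $\delta$ if the edge has been crossed before in either direction, and to $1$ otherwise.

We work with a wider class. Fix an integer $M\ge2$ that bounds the degrees of $\G$, and fix \emph{final weights} $\delta_{xy}=\delta_{yx}\in[1/M,M]$ on the edges. Consider a nearest-neighbour process $(X_n)_{n\ge0}$ with natural filtration $(\F_n)$. Depending on the path up to time $n$, its next step is either \emph{forced} or \emph{free}. A forced step goes to a neighbour determined by that path. A free step from $x$ goes to $y$ with probability proportional to a weight $c_n(x,y)$, also determined by that path.

\begin{definition}
The process is \emph{$M$-admissible} if
\begin{enumerate}
\item[(A1)] $1/M\le c_n(x,y)\le M$;
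\item[(A2)] $c_n(x,y)=\delta_{xy}$ whenever the walk has already jumped $M$ times from $x$ to $y$;
\item[(A3)] at most $M$ forced steps are made along each oriented edge.
\end{enumerate}
It is \emph{admissible} if it is $M$-admissible for some $M$, and \emph{elliptic} if it makes no forced step.
\end{definition}

No symmetry or locality is required of the rule. Conditionally on $\F_n$, the future of an $M$-admissible walk is an $M$-admissible walk started at $X_n$. We call a walk \emph{transient} if almost surely it visits each vertex finitely often, and \emph{recurrent} if almost surely it visits $\rt$ infinitely often.

\section{Main results}

\subsection{Ends and the ORRW}

\begin{theorem}\label{th:orrw}
Let $\G$ be a quasi-transitive graph with infinitely many ends, and let $\delta\in(0,\infty)$. There is $c>0$ such that the ORRW with parameter $\delta$ satisfies
\[
\bP\big(|X_n|\le cn\big)\le c^{-1}e^{-cn}\qquad\text{for all }n\ge0 .
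\]
In particular it is transient, and $\liminf_n|X_n|/n\ge c$ almost surely.
\end{theorem}

By Stallings' theorem \cite{Sta}, a finitely generated group with infinitely many ends is an amalgamated product or an HNN extension over a finite subgroup. Here are the basic examples.

\begin{corollary}\label{cor}
Let $\Gamma$ be a free product of two nontrivial finitely generated groups, not both of order two, or a finitely generated group containing a non-abelian free subgroup of finite index. On the Cayley graph of $\Gamma$ with respect to any finite generating set, the conclusion of Theorem~\ref{th:orrw} holds for every $\delta$.
\end{corollary}

\begin{remark}
These graphs need not resemble trees. The usual Cayley graph of $\Z^d*\Z$ is made of copies of $\Z^d$, and the steps made inside one copy are those of an ORRW on $\Z^d$. The corollary holds whatever the behaviour of that walk turns out to be.
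\end{remark}

\subsection{The general criterion}
Symmetry enters Theorem~\ref{th:orrw} only through the following property. Its name is taken from the corresponding notion for trees in \cite{MSW}.

\begin{definition}
Let $R\ge1$ be an integer. The graph $\G$ is \emph{$R$-bushy} if, for every $x\in V$, the graph $\G\setminus B(x,R)$ has at least three infinite components.
\end{definition}

\begin{theorem}\label{th:main}
Let $\G$ be $R$-bushy.
\begin{enumerate}
\item[(i)] Every admissible walk on $\G$ is transient.
\item[(ii)] There is $c>0$, depending only on $R$ and $M$, such that every elliptic $M$-admissible walk started at $\rt$ satisfies $\bP(|X_n|\le cn)\le c^{-1}e^{-cn}$ for all $n\ge0$.
\end{enumerate}
\end{theorem}

Part (ii) applies to the generalized ORRW of \cite{CKS}, with arbitrary initial and reinforced weights bounded away from $0$ and $\infty$. It also applies to once-reinforcement of vertices or of oriented edges, to edge reinforcement with an eventually constant weight function, and to excited walks with a bounded number of uniformly elliptic cookies per vertex, placed in any manner. The uniformity of $R$ cannot be dropped: the trees of \cite{KS} have infinitely many ends and a recurrent phase.

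Among transitive graphs, part (i) has a converse.

\begin{theorem}\label{th:char}
A transitive graph has infinitely many ends if and only if every admissible walk on it is transient. If it has finitely many ends, there is a recurrent walk whose free steps are simple random walk steps and which is forced at most twice across each edge.
\end{theorem}

\begin{remark}
Theorem~\ref{th:char} shows that non-amenability is not enough for Theorem~\ref{th:main}(i). On a one-ended graph, such as a hyperbolic lattice or a product of two trees, a proof of transience for the strongly reinforced walk would have to use more than admissibility. We do not know whether Theorem~\ref{th:orrw} holds on these graphs.
\end{remark}

\section{Features of bushy graphs}\label{sec:geom}

In this section $\G$ is $R$-bushy. Here and below, $c$ and $C$ denote positive constants that depend only on $R$ and $M$ and may change from line to line.

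\subsection{Cones}
A \emph{cone at $x$} is an infinite component of $\G\setminus B(x,R)$. When $d(x,y)>2R$, let $\Co(x,y)$ be the component of $\G\setminus B(x,R)$ that contains $y$. Since balls are connected,
\begin{equation}\label{nest}
\begin{gathered}
\Co(x,y)\text{ contains $B(y,R)$ and every component}\\
\text{of $\G\setminus B(y,R)$ other than $\Co(y,x)$.}
\end{gathered}
\end{equation}
In each of three cones at $x$, pick a vertex $y$ with $d(x,y)=2R+1$. By \eqref{nest}, that cone contains two cones at $y$. Hence $\G\setminus B(x,3R+1)$ has at least six infinite components. Replacing $R$ by $3R+1$, \emph{we assume from now on that there are at least four cones at every vertex.}

\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item[(a)] Every cone, viewed as a graph, is $R'$-bushy for some $R'$ depending only on $R$ and $M$.
\item[(b)] For every $x\in V$ there is a cone $U$ such that $d(x,U)\le4R+2$ and $|y|>|x|$ for all $y\in U$.
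\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U$ be a cone at $x$ and let $y\in U$. Following an infinite simple path in $U$ from $y$, we reach within $|B(x,2R)|$ steps a vertex $y'$ with $d(x,y')>2R$. By \eqref{nest}, $U$ contains $B(y',R)$ and three cones at $y'$. So the ball of radius $|B(x,2R)|+R$ around $y$, in the metric of $U$, separates $U$ into at least three infinite components.

(b) Let $U_1$ be a cone at $x$ that does not contain $\rt$. A geodesic from $\rt$ to $y\in U_1$ meets $B(x,R)$, so $|y|\ge|x|+d(x,y)-2R$. Take $x'\in U_1$ with $d(x,x')=3R+1$, and let $U$ be a cone at $x'$ other than $\Co(x',x)$. Then $U\subset U_1$ and $d(x,U)\le4R+2$. A geodesic from $x$ to $y\in U$ meets $B(x',R)$, so $d(x,y)>2R$ and $|y|>|x|$.
\end{proof}

\subsection{Many disjoint cones}
The next lemma is a variant of the counting argument of \cite{BK}.

\begin{lemma}\label{lem:count}
Every finite nonempty $A\subset V$ contains $q\ge c|A|$ vertices $x_1,\dots,x_q$ with the following property. There are two distinct cones $U_i$ and $U_i'$ at $x_i$ such that the sets $H_i=B(x_i,R)\cup U_i\cup U_i'$ are pairwise disjoint.
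\end{lemma}

\begin{proof}
Let $S$ be a maximal subset of $A$ whose points are at mutual distances larger than $2R$. Then $|S|\ge c|A|$. Join $x,y\in S$ if some path goes from $B(x,R)$ to $B(y,R)$ without meeting the ball of radius $R$ around any other point of $S$. This gives a connected graph on $S$, and we fix a spanning tree of it.

Two points of $S\setminus\{x\}$ that are adjacent in the tree lie in the same component of $\G\setminus B(x,R)$. Hence the number of cones at $x$ that meet $S$ is at most the degree of $x$ in the tree. These degrees add up to less than $2|S|$. So there are at least $2|S|$ pairs $(x,U)$ with $x\in S$ and $U$ a cone at $x$ that avoids $S$.

The points of $S$ having at most one such cone account for at most $|S|$ pairs, and every point has at most $C$ cones. Therefore at least $c|S|$ points $x_i$ have two cones $U_i,U_i'$ that avoid $S$. For $i\ne j$, the set $H_i$ is disjoint from $\Co(x_i,x_j)$, while $H_j\subset\Co(x_i,x_j)$ by \eqref{nest}.
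\end{proof}

\subsection{Three inequalities}
Define the Laplacian and the energy of the final weights by
\[
\Delta f(x)=\sum_{y\sim x}\delta_{xy}\big(f(y)-f(x)\big),\qquad
\En(f)=\sum_{\{x,y\}\in E}\delta_{xy}\big(f(y)-f(x)\big)^2 .
\]

\begin{lemma}\label{lem:energy}
\begin{enumerate}
\item[(a)] If $f$ has finite support, then $\|f\|^2\le C\En(f)$.
\item[(b)] Let $U_1,\dots,U_q$ be as in Lemma~\ref{lem:count} and let $a_1,\dots,a_q\in\mathbb R$. If $f-\sum_ia_i\one_{U_i}$ has finite support, then $\sum_ia_i^2\le C\En(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In Lemma~\ref{lem:count}, each $H_i$ is connected, is infinite and meets $A$, so it contains an edge of $\partial A$. Thus $|\partial A|\ge c|A|$ for every finite $A$. The claim is now Cheeger's inequality \cite[Chapter 6]{LP}.

(b) Put $f_0=f-\sum_ia_i\one_{U_i}$. The sets $\partial U_i$ are disjoint and have at most $C$ edges each. By (a), there is a constant $C_1$ such that
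\[
\|f_0\|^2\le C_1\Big(\En(f)+\sum_ia_i^2\Big).
\]
Let $n=\lceil6C_1\rceil$. Choose $n$ distinct vertices $y_{ij}\in U_i$ and $n$ distinct vertices $y'_{ij}\in U'_i$, each joined to $x_i$ by a path in $H_i$ of length at most $R+n$. Since $U_i'$ is disjoint from $U_1,\dots,U_q$,
\[
a_i=\big(f(y_{ij})-f(y'_{ij})\big)-f_0(y_{ij})+f_0(y'_{ij}).
\]
The square of the first term is at most $C$ times the energy of $f$ inside $H_i$. Squaring and summing over $i$ and $j$ gives $n\sum_ia_i^2\le C\En(f)+3\|f_0\|^2$. As $n\ge6C_1$, the last term can be absorbed.
\end{proof}

Let $P=I+\Delta/(2M^2)$. This is a symmetric Markov kernel. By Lemma~\ref{lem:energy}(a) and the bound $\En(f)\le2M^2\|f\|^2$, its spectrum on $\ell^2(V)$ lies in $[0,\lambda]$ for some $\lambda<1$ that depends only on $R$ and $M$.

The third inequality is a quantitative maximum principle. From now on, set $k=R+1$.

\begin{lemma}\label{lem:max}
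Let $A$ be finite and let $w:V\to\mathbb R$ satisfy $w>0$ on $A$ and $w\le0$ on $A^k\setminus A$. Then $\|w\|_{A^k}\le C\|\Delta w\|_{A^k}$.
\end{lemma}

\begin{proof}
Put $w_+=w\one_A$. Since $w\le0$ at the outer endpoint of each edge of $\partial A$, summation by parts gives $\En(w_+)\le\langle w_+,-\Delta w\rangle$. By Lemma~\ref{lem:energy}(a), $\|w\|_A\le C\|\Delta w\|_A$.

Now let $x\in A^j$ with $0\le j<k$. All neighbours $y'$ of $x$ satisfy $w(y')\le w_+(y')$. Solving the definition of $\Delta w(x)$ for the value at one neighbour $y$, we obtain
\[
|w(y)|\le C\Big(|\Delta w(x)|+|w(x)|+\sum_{y'\sim x}w_+(y')\Big).
\]
Hence $\|w\|_{A^{j+1}}\le C(\|\Delta w\|_{A^j}+\|w\|_{A^j})$, and we conclude by induction on $j$.
\end{proof}

\section{Applications of the general criterion}

\begin{proof}[Proof of Theorem~\ref{th:orrw}]
Some finite set $K$ separates $\G$ into at least three infinite components, and so does every finite set containing an image of $K$ under an automorphism. By quasi-transitivity, there is $R$ such that every ball of radius $R$ contains such an image. So $\G$ is $R$-bushy. The ORRW is elliptic and $M$-admissible, with $\delta_{xy}=\delta$, as soon as $M$ exceeds $\delta$, $1/\delta$ and the degrees. Apply Theorem~\ref{th:main}(ii) and the Borel--Cantelli lemma.
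\end{proof}

Corollary~\ref{cor} follows, since the groups in its statement have infinitely many ends. The first paragraph of the proof above, together with Theorem~\ref{th:main}(i), also gives the transience part of Theorem~\ref{th:char}.

\section{Rubin's construction}\label{sec:rubin}

Let $(\Pi_{xy})$ be independent Poisson processes of rate one, indexed by the oriented edges. Each oriented edge carries a clock, initially at $0$. Suppose that $X_n=x$. If the next step is forced, it is made at once and no clock moves. If it is free, the walk waits at $x$ while the clock of each $(x,y)$ runs at speed $c_n(x,y)$. It jumps to $y$ when the clock of $(x,y)$ is the first to meet a new point of its Poisson process. By lack of memory, this produces the required law.

At the moment when the $n$th step is made, let $L_n(x)$ be the total time spent at $x$, let $\tau_n(x,y)$ be the reading of the clock of $(x,y)$, and let $N_n(x,y)$ be the number of jumps made from $x$ to $y$. These functions have finite support. Put $L_\infty=\sup_nL_n$ and
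\[
D_n(x,y)=N_n(x,y)-\delta_{xy}L_n(x).
\]

Let $\sigma_{xy}$ be the $M$th point of $\Pi_{xy}$, and let $\omega_{xy}=M^2\sigma_{xy}+M$. By (A2), the clock of $(x,y)$ runs at speed $\delta_{xy}$ once it has reached $\sigma_{xy}$. By (A1), this takes at most $M\sigma_{xy}$ units of time spent at $x$. By (A3), $N_n(x,y)$ and $\Pi_{xy}(\tau_n(x,y))$ differ by at most $M$. Writing $\tau=\tau_n(x,y)$, we get
\begin{equation}\label{clock}
|\tau-\delta_{xy}L_n(x)|\le\omega_{xy},\qquad
\big|D_n(x,y)-(\Pi_{xy}(\tau)-\tau)\big|\le\omega_{xy}.
\end{equation}

For a function $a$ on oriented edges and a function $f$ on vertices, write
\[
\Phi(a,f)=\sum_{(x,y)}a(x,y)\big(f(x)-f(y)\big).
\]
All such sums below will be finite. Telescoping along the path gives $\Phi(N_n,f)=f(X_0)-f(X_n)$. Therefore, for \emph{every} $f:V\to\mathbb R$,
\begin{equation}\label{balance}
\langle\Delta L_n,f\rangle=\Phi(D_n,f)+f(X_n)-f(X_0).
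\end{equation}
The proof of transience uses nothing about the walk beyond \eqref{clock} and \eqref{balance}.

Finally, by the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT} (see \cite[Section 7.5]{EtK} for Poisson processes), we may enlarge the probability space so that it carries standard Brownian motions $W_{xy}$ with the following properties. The pairs $(\Pi_{xy},W_{xy})$ are independent, and for $T\ge2$ and $b\ge0$,
\begin{equation}\label{kmt}
\bP\Big(\sup_{s\le T}|\Pi_{xy}(s)-s-W_{xy}(s)|>C\log T+b\Big)\le Ce^{-cb}.
\end{equation}

\section{Recurrence in Theorem \ref{th:char}: the case of finitely many ends}

Let $\G$ be transitive, of degree $\kappa$, with finitely many ends. If simple random walk is recurrent there is nothing to prove. So assume that it is transient, in which case $\G$ has one end.

Let $h(x)>0$ be the probability that simple random walk from $x$ hits $\rt$. By transitivity its transition probabilities satisfy $p_n(x,\rt)\le p_{2\lfloor n/2\rfloor}(\rt,\rt)$, and they vanish for $n<|x|$. So $h(x)\to0$ as $|x|\to\infty$, and the sets $V_s=\{h\ge s\}$, $0<s<1$, are finite and exhaust $V$.

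The function $h$ is harmonic away from $\rt$, and $\theta=\sum_{y\sim\rt}(1-h(y))$ is positive. For any finite $S\supset V_s$, the differences $h(x)-h(y)$ over the edges with $x\in S$ and $y\notin S$ add up to $\theta$. Each of them is at most $h(x)\le\kappa h(y)\le\kappa s$. Hence $|\partial S|\ge\theta/(\kappa s)$. By Menger's theorem and compactness, there are $m\ge\theta/(\kappa s)$ edge-disjoint infinite simple paths $\gamma_1,\dots,\gamma_m$ that start in $V_s$ and never return to it.

We build the walk in rounds. At the start of a round, choose $s$ so that $V_s$ contains both endpoints of every edge along which a step has been forced so far, and choose $\gamma_1,\dots,\gamma_m$ as above. Then do the following for $i=1,\dots,m$.
\begin{enumerate}
\item Delete the endpoints of all edges forced so far, and let $O$ be the unique infinite component that remains. Its complement is finite. Run simple random walk until it is in $O$.
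\item Force the walk along a simple path in $O$ to a vertex of $\gamma_i$, and then backwards along $\gamma_i$ to its starting point.
\item Run simple random walk for a fixed number of steps, large enough that it hits $\rt$ with probability at least $s/2$.
\end{enumerate}
A connecting path in step (2) uses only edges that were never forced before. The paths $\gamma_i$ of one round are edge-disjoint, and they avoid the edges forced in earlier rounds. So each edge is forced at most twice.

Given the past, a round visits $\rt$ with probability at least $1-(1-s/2)^m\ge1-e^{-\theta/(2\kappa)}$. The walk is therefore recurrent. \qed

\section{Transience in Theorem \ref{th:main}: the case of a bushy graph}

\begin{proposition}\label{prop:tail}
For every $M$-admissible walk on an $R$-bushy graph, with any starting point, and for all $o\in V$ and $\ell\ge0$,
\[
\bP\big(L_\infty(o)>\ell\big)\le Ce^{-\sqrt\ell}.
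\]
\end{proposition}

The number of jumps from $o$ to a neighbour $y$ is at most $\Pi_{oy}(ML_\infty(o))+M$. So the proposition implies Theorem~\ref{th:main}(i).

\subsection{Peaks}
The proof has two parameters, a large integer $r$ and a small $\gamma\in(0,1)$. They will be chosen at the very end, in terms of $R$ and $M$ only. Until then, $c$ and $C$ do not depend on them, $C_r$ may depend on $r$, and ``$t$ large'' means larger than a constant depending on $R$, $M$, $r$ and $\gamma$.

For $z\in V$ and an integer $t\ge1$, say that $(z,t)$ is a \emph{peak} if, for some $n$,
\begin{equation}\label{peak}
t-1<L_n(z)\le t\quad\text{and}\quad\sqrt{L_n(x)}\le\sqrt t+\gamma\,d(x,z)\ \text{ for all }x\in V.
\end{equation}

\begin{lemma}\label{lem:peak}
One can choose $r$ and $\gamma$ so that, for all $z$ and all large $t$, the probability that $(z,t)$ is a peak is at most $C\exp(-t^{0.55})$.
\end{lemma}

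\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Suppose that $L_n(o)>\ell$ for some $n$. As $L_n$ has finite support, the function $\sqrt{L_n(x)}-\gamma\,d(o,x)$ attains its maximum at some vertex $z$. Put $t=\lceil L_n(z)\rceil$. Then $(z,t)$ is a peak, $t>\ell$, and $d(o,z)\le\sqrt t/\gamma$. For large $\ell$, Lemma~\ref{lem:peak} gives
\[
\bP\big(L_\infty(o)>\ell\big)\le\sum_{t>\ell}M^{1+\sqrt t/\gamma}\,C\exp(-t^{0.55})\le e^{-\sqrt\ell}.
\]
The remaining values of $\ell$ are covered by the constant $C$.
\end{proof}

The rest of this section proves Lemma~\ref{lem:peak}. Fix $z$ and a large $t$.

\subsection{The fluctuations at level $t$}
Define
\begin{align*}
Z(x,y)&=t^{-1/2}\,W_{xy}(\delta_{xy}t),\\
Y(x,y)&=\omega_{xy}+\sup_{|s-\delta_{xy}t|\le t^{0.9}}\big|\Pi_{xy}(s)-s-\sqrt t\,Z(x,y)\big|.
\end{align*}
The $Z(x,y)$ are independent centred Gaussian variables with variances $\delta_{xy}$. Hence, if $f$ is constant across all but finitely many edges,
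\begin{equation}\label{var}
\operatorname{Var}\Phi(Z,f)=2\En(f).
\end{equation}

Let $\mathcal A$ be the family of finite sets $A\ni z$ in which every point can be reached from $z$ by a chain of points of $A$ with consecutive distances at most $k$. For $A\in\mathcal A$, put $n_A=|A|+t^{0.55}$, and let $F_A$ be the set of oriented edges with tail in $A^{k+r+1}$. For each $A\in\mathcal A$, fix cones $U_1,\dots,U_q$ as in Lemma~\ref{lem:count}.

\begin{lemma}\label{lem:good}
Outside an event of probability at most $C\exp(-t^{0.55})$, the following statements hold.
\begin{enumerate}
\item[(a)] For every oriented edge $(x,y)$ with $x\in B(z,t^{0.4})$,
\[
\omega_{xy}+\sup_{s\le3Mt}|\Pi_{xy}(s)-s|\le t^{0.78}\quad\text{and}\quad Y(x,y)\le t^{0.9}.
\]
\item[(b)] For every $A\in\mathcal A$, $\sum_{F_A}\min(Y,t^{0.9})^2\le C_r\,t^{0.9}n_A$.
\item[(c)] For every $A\in\mathcal A$, $\sum_{x\in A^k}\Phi(Z,P^r\one_x)^2\le C\lambda^{2r}n_A$.
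\item[(d)] For every $A\in\mathcal A$ with $|A|\ge t^{0.55}$, $\sum_{i\le q}\Phi(Z,P^r\one_{U_i})^2\ge c|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{kmt} with $T=3Mt$, the reflection principle, and the exponential tail of $\omega_{xy}$. They show that the first bound in (a) fails for a given edge with probability at most $C\exp(-ct^{0.56})$. They also show that
\begin{equation}\label{Ytail}
\bP\big(Y(x,y)>b\big)\le C\exp(-cb^2/t^{0.9})\qquad\text{for }0\le b\le t^{0.9}.
\end{equation}
There are at most $\exp(Ct^{0.4})$ edges to consider, so (a) follows.

The family $\mathcal A$ contains at most $e^{C_2n}$ sets of size $n$, for a constant $C_2$. It is therefore enough to show that, for a given $A$, each of (b), (c) and (d) fails with probability at most $e^{-p}$, where $p=(C_2+1)|A|+t^{0.55}$. Note that $p\le Cn_A$.

For (b), the variables $Y(x,y)$ are independent, and \eqref{Ytail} gives $\bE\exp(c\min(Y,t^{0.9})^2/t^{0.9})\le2$ for a small $c$. Since $|F_A|\le C_r|A|$, Markov's inequality gives the claim.

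For (c), let $a$ be supported in $A^k$. By \eqref{var}, the variance of $\sum_xa(x)\Phi(Z,P^r\one_x)$ is $2\En(P^ra)\le C\lambda^{2r}\|a\|^2$. So the sum in (c) is stochastically dominated by $C\lambda^{2r}\chi$, where $\chi$ is chi-squared with $|A^k|\le C|A|$ degrees of freedom. We conclude from $\bE e^{\chi/4}=2^{|A^k|/2}$.

For (d), observe that $P^r\one_{U_i}-\one_{U_i}$ has finite support. By \eqref{var} and Lemma~\ref{lem:energy}(b), the variance of $\sum_ia_i\Phi(Z,P^r\one_{U_i})$ is at least $c\sum_ia_i^2$, \emph{whatever the value of $r$}. The Gaussian vector $(\Phi(Z,P^r\one_{U_i}))_{i\le q}$ thus has density at most $C^q$. Its norm is smaller than $\varepsilon\sqrt q$ with probability at most $(C\varepsilon)^q$. Since $q\ge c|A|$ and $p\le(C_2+2)|A|$, a small constant $\varepsilon$ makes this at most $e^{-p}$.
\end{proof}

\subsection{Excluding a peak}
Assume that (a)--(d) hold and that \eqref{peak} holds for some $n$. We drop the index $n$ from $L_n$, $\tau_n$ and $D_n$, and we derive a contradiction.

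\medskip
\noindent\emph{Step 1: rough bounds.} By \eqref{peak},
\begin{equation}\label{upper}
L(x)\le t+3\gamma\,d(x,z)\sqrt t\qquad\text{whenever }d(x,z)\le\sqrt t .
\end{equation}
In particular $L\le2t$ on $B(z,t^{0.4})$. By \eqref{clock} and (a), every oriented edge with tail in this ball has $\tau\le3Mt$, and hence $|D|\le t^{0.78}$. Taking $f=\one_x$ in \eqref{balance} gives
\begin{equation}\label{rough}
|\Delta L|\le Ct^{0.78}\qquad\text{on }B(z,t^{0.4}-1).
\end{equation}
Let $u=P^rL$ and $\Lambda=B(z,t^{1/3})$. Since $u-L=(2M^2)^{-1}\sum_{j<r}P^j\Delta L$,
\begin{equation}\label{uL}
|u-L|\le C_rt^{0.78}\qquad\text{on }\Lambda .
\end{equation}

\medskip
\noindent\emph{Step 2: the top of the peak.} Define
\[
w(x)=\frac{u(x)-t}{\sqrt t}+t^{0.3}-4\gamma\,d(x,z).
\]
By \eqref{peak} and \eqref{uL}, $w(z)\ge t^{0.3}/2$. By \eqref{upper}, $w(x)\le t^{0.3}+3\gamma r-\gamma\,d(x,z)$ on $\Lambda$. So $w\le0$ on $\Lambda\setminus B(z,2t^{0.3}/\gamma)$.

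Let $A$ be the set of vertices that can be reached from $z$ by jumps of length at most $k$ through vertices where $w>0$. Then $A\subset B(z,2t^{0.3}/\gamma)$. Hence $A\in\mathcal A$ and $A^{k+r+2}\subset\Lambda$. By construction, $w>0$ on $A$ and $w\le0$ on $A^k\setminus A$.

\medskip
\noindent\emph{Step 3: the clocks near $A$.} By \eqref{upper}, the function $\varphi=t+t^{0.85}-L$ is nonnegative on $\Lambda$. On $A$ we have $u>t-t^{0.8}$, so $\varphi\le2t^{0.85}$ there by \eqref{uL}. If $x$ and all its neighbours lie in $\Lambda$, nonnegativity and \eqref{rough} give $\varphi(y)\le C(\varphi(x)+t^{0.78})$ for each $y\sim x$. Iterating, we find that $|L-t|\le C_rt^{0.85}$ on $A^{k+r+1}$.

By \eqref{clock} and (a), it follows that $|\tau(x,y)-\delta_{xy}t|\le t^{0.9}$ on $F_A$. Using \eqref{clock} again, we get $|D-\sqrt t\,Z|\le Y$ on $F_A$. Then (a) and (b) give
\begin{equation}\label{DZ}
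\sum_{F_A}\big(D-\sqrt t\,Z\big)^2\le C_r\,t^{0.9}n_A .
\end{equation}

Let $(S_j)$ be either the family of singletons $\{x\}$ with $x\in A^k$, or the family of cones $U_1,\dots,U_q$ attached to $A$. Put $f_j=P^r\one_{S_j}$. As $P$ is symmetric and commutes with $\Delta$, equation \eqref{balance} gives
\[
\langle\Delta u,\one_{S_j}\rangle=\Phi(D,f_j)+f_j(X_n)-f_j(X_0).
\]
The sets $S_j$ are disjoint, so $\sum_j|f_j(X_n)-f_j(X_0)|\le2$. Each $f_j$ takes values in $[0,1]$ and varies across at most $C_r$ oriented edges, all of them in $F_A$. Moreover, at most $C_r$ of the $f_j$ vary across any given edge. By Cauchy--Schwarz and \eqref{DZ},
\begin{equation}\label{approx}
\Big(\sum_j\big(t^{-1/2}\langle\Delta u,\one_{S_j}\rangle-\Phi(Z,f_j)\big)^2\Big)^{1/2}\le C_r\,t^{-0.05}\sqrt{n_A}.
\end{equation}

\medskip
\noindent\emph{Step 4: the top is large and flat.} Put $\eta=\lambda^r+\gamma+C_rt^{-0.05}$, with $C_r$ as in \eqref{approx}. Apply \eqref{approx} to the singletons and use (c). This gives $t^{-1/2}\|\Delta u\|_{A^k}\le C\eta\sqrt{n_A}$. The Laplacian of $d(\cdot,z)$ is bounded by $M^2$, so also $\|\Delta w\|_{A^k}\le C\eta\sqrt{n_A}$. By Lemma~\ref{lem:max},
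\begin{equation}\label{flat}
\|w\|_{A^k}\le C\eta\sqrt{n_A}.
\end{equation}
Since $w(z)\ge t^{0.3}/2$ and $\eta\le3$ for large $t$, we get $n_A\ge ct^{0.6}$. Consequently $|A|\ge t^{0.55}$ and $n_A\le2|A|$.

\medskip
\noindent\emph{Step 5: the flux through the cones.} The function $u$ has finite support. So, although $U_i$ is infinite,
\[
\langle\Delta u,\one_{U_i}\rangle=\sum_{x\in U_i,\ y\notin U_i,\ x\sim y}\delta_{xy}\big(u(y)-u(x)\big).
\]
The sum has at most $C$ terms, and its edges have both endpoints in $H_i\cap A^k$. For each of them, $t^{-1/2}|u(y)-u(x)|\le|w(x)|+|w(y)|+4\gamma$. The $H_i$ are disjoint and $q\le|A|$, so \eqref{flat} yields
\[
\Big(\sum_{i\le q}t^{-1}\langle\Delta u,\one_{U_i}\rangle^2\Big)^{1/2}\le C\eta\sqrt{|A|}.
\]
Apply \eqref{approx} to the cones. It shows that the same bound holds for $\big(\sum_i\Phi(Z,P^r\one_{U_i})^2\big)^{1/2}$. By Step 4 we may use (d), and we arrive at
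\[
c\le C\big(\lambda^r+\gamma+C_rt^{-0.05}\big),
\]
where $c$ and $C$ depend on neither $r$ nor $\gamma$. Choose $r$ and $\gamma$ so that $C(\lambda^r+\gamma)\le c/2$. The last inequality is then false for all large $t$.

Thus $(z,t)$ can be a peak only on the exceptional event of Lemma~\ref{lem:good}. This proves Lemma~\ref{lem:peak}. \qed

\section{Positive speed: proof of Theorem \ref{th:main}(ii)}

The bound in Proposition~\ref{prop:tail} is uniform over graphs and over walks. This lets us apply it inside a cone, after an arbitrary past.

\begin{lemma}\label{lem:stay}
An elliptic $M$-admissible walk started in a cone $U$ stays in $U$ forever with probability at least $c$.
\end{lemma}

\begin{proof}
Let $X'$ be the walk on the graph $U$ that has the same starting point, the same rule for the weights and the same Poisson processes, but ignores the edges of $\partial U$. It is $M$-admissible on $U$. At most $C$ vertices of $U$ are incident to $\partial U$. By Lemma~\ref{lem:cone}(a) and Proposition~\ref{prop:tail}, there is a constant $\ell$ such that, with probability at least $1/2$, the walk $X'$ spends time at most $\ell$ at each of them.

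Independently, with probability at least $e^{-C\ell}$, none of the processes $\Pi_{xy}$ with $x\in U$ and $y\notin U$ has a point in $[0,M\ell]$. When both events occur, the original walk coincides with $X'$ forever.
\end{proof}

Let $K=4R+2$, and let $T$ be a stopping time. On $\{T<\infty\}$, take the cone given by Lemma~\ref{lem:cone}(b) for $x=X_T$. With conditional probability at least $M^{-3K}$, the walk follows a shortest path to this cone. By Lemma~\ref{lem:stay}, there is thus a constant $p>0$ such that, on $\{T<\infty\}$,
\begin{equation}\label{escape}
\bP\Big(\inf_{m\ge T}|X_m|\ge|X_T|-K,\ \ \inf_{m\ge T+K}|X_m|>|X_T|\ \Big|\ \F_T\Big)\ge p .
\end{equation}

Put $I_n=\inf_{m\ge n}|X_m|$ and $J_n=\bE[I_n\mid\F_n]$. Apply \eqref{escape} at the first times $m\ge n$ at which $|X_m|=|X_n|-i(K+1)$, for $i=0,1,2,\dots$. This gives
\[
\bP\big(|X_n|-I_n\ge i(K+1)\mid\F_n\big)\le(1-p)^i .
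\]
Hence $|X_n|-C\le J_n\le|X_n|$, and in particular $|J_{n+K}-J_n|\le C$.

The sequence $I_n$ is nondecreasing. By \eqref{escape}, with conditional probability at least $p$ we have $I_{n+K}\ge|X_n|+1\ge I_n+1$. Therefore $\bE[J_{n+K}\mid\F_n]\ge J_n+p$. So $(J_{jK}-pj)_{j\ge0}$ is a submartingale with bounded increments, started at $0$. By Azuma's inequality,
\[
\bP\big(|X_{jK}|\le pj/2\big)\le\bP\big(J_{jK}\le pj/2\big)\le e^{-cj}.
\]
Since $|X_n|\ge|X_{jK}|-K$ for $j=\lfloor n/K\rfloor$, Theorem~\ref{th:main}(ii) follows. \qed

\end{document}
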